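\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\E}{{\mathsf E}}
\newcommand{\Nor}{{\mathsf N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Qcal}{{\mathcal Q}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Xcal}{{\mathcal X}}
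\newcommand{\Pf}{{\mathfrak P}}
\newcommand{\Qf}{{\mathfrak Q}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Least favorable pairs for convex hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Huber--Strassen theorem reduces a composite testing problem to a single pair of distributions, provided the hypotheses are given by 2-alternating capacities. Hypotheses generated by moment constraints rarely have this form. We prove that convexity is enough, up to a contamination of order $1/n$. Take two convex sets of distributions, both dominated or both weakly compact, any sample size $n$, and any error levels $\alpha,\beta<1/2$. If each pair of distributions from their $9/n$-contamination neighborhoods can be tested with these errors, then one test achieves the same errors for the two sets. The order $1/n$ cannot be improved. The test thresholds a product of $n$ copies of a one-sample e-variable. Up to the same contamination, a single-letter criterion decides which errors are attainable: two relative entropy neighborhoods, with radii given by Gaussian quantiles, must be separated in total variation. The theory covers independent observations that are not identically distributed. It also yields the exact order of the minimax error probability under bounded likelihood ratios, and shows that a sample mean attains the two-point bound for affine functionals, again up to contamination $9/n$.
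\end{abstract}

\section{Introduction}

Let $\Pcal$ and $\Qcal$ be convex sets of probability measures on a measurable space $\Xcal$. We observe an i.i.d.\ sample $X_1,\ldots,X_n$ and wish to decide whether its common law lies in $\Pcal$ or in $\Qcal$. Write $\beta^*$ for the smallest worst-case type-II error of a test whose type-I error is at most $\alpha$ throughout $\Pcal$. If both sets are singletons, the Neyman--Pearson lemma identifies the best test and its type-II error $\beta_\alpha(P^n,Q^n)$. For composite hypotheses it only gives the lower bound $\beta^*\ge\sup_{P\in\Pcal,Q\in\Qcal}\beta_\alpha(P^n,Q^n)$.

Hypotheses generated by constraints, which have the form $\{P\colon \int g\,dP\le0\text{ for all }g\in\Phi\}$, are a principal source of convex hypotheses. \citet{LRR25} describe all their e-variables, meaning the functions $h\ge0$ with $\int h\,dP\le1$ for every $P\in\Pcal$, and thereby all their valid tests based on one observation. They leave the i.i.d.\ problem open. The difficulty is that $\{P^n\colon P\in\Pcal\}$ is not convex, so that duality leads to mixtures of product measures, and these are intractable in general. The purpose of such a description is to find the best tests and to learn what they can achieve. That is the question we address.

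We show that for a convex alternative, mixtures are not needed and one-sample e-variables suffice, up to a bounded expected number of outliers. Under domination or weak compactness, and for every $n$ and every $\alpha<1/2$,
\begin{equation}\label{eq_sandwich}
\sup_{P\in\Pcal,\,Q\in\Qcal}\beta_\alpha(P^n,Q^n)\ \le\ \beta^*\ \le\ \sup_{P\in\Pcal^{9/n},\,Q\in\Qcal^{9/n}}\beta_\alpha(P^n,Q^n)
\end{equation}
whenever the right-hand side is less than $1/2$. Here $\Pcal^{\varepsilon}$ consists of the laws obtained from an element of $\Pcal$ by replacing a fraction at most $\varepsilon$ of its mass by an arbitrary distribution. Nothing is lost in the error probabilities or in the sample size. There is no dependence on the dimension or on the number of constraints, and no moment or smoothness assumption. The upper bound is achieved by a test that rejects when
\begin{equation}\label{eq_product_test}
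\prod_{i=1}^n h(X_i)>e^{z_\alpha^2/2}\left(\frac{\sup h}{\inf h}\right)^2,
\end{equation}
where $h$ is an e-variable for $\Pcal$ and $z_\alpha$ is the upper $\alpha$-quantile of the standard normal law. Behind \eqref{eq_sandwich} lies a single-letter criterion. Errors $(\alpha,\beta)$ are attainable if the relative entropy neighborhoods of $\Pcal$ and $\Qcal$ with radii $z_\alpha^2/(2n)$ and $z_\beta^2/(2n)$ are more than $4/n$ apart in total variation. Otherwise they are unattainable for a single contaminated pair.

Earlier work falls into two groups. The first gives exact reductions to one pair under special structure: contamination neighborhoods \citep{Huber65}, 2-alternating capacities \citep{HS73}, and Gaussian shifts \citep{Burnashev79}. An exact reduction is false for general convex sets, even for one moment constraint against a simple alternative; see Example~\ref{ex_sharp}. The second group treats general convex sets through Hellinger or Chernoff bounds, following \citet{LeCam73} and \citet{Birge81,Birge84}; see also \citet{GJN15} and \citet{BHLP20}. These bounds recover the error exponents of \citet{Hoeffding65} and \citet{Blahut74}, which are described by relative entropy neighborhoods as above, but with $\log(1/\alpha)$ in place of $z_\alpha^2/2$. At fixed levels this loses a constant factor in the sample size, about $2.2$ when $\alpha=\beta=0.05$. At exponentially small levels it misses the polynomial factors found for simple hypotheses by \citet{BR60} and \citet{Strassen62}. Our criterion removes both losses.

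There has also been much recent progress on the mean of nonnegative observations. \citet{VT26} prove that Gaffke's statistic is a p-value, and \citet{ZD26} and \citet{MRSWW26} establish asymptotic optimality properties of this and related tests. \citet{PR26} apply Gaffke's statistic to likelihood ratios and obtain Bahadur efficiency results. In contrast, \eqref{eq_sandwich} is an optimality statement at every sample size, for general convex hypotheses. We are not aware of an earlier result of this kind.

We should be clear about the scope. We do not describe all e-variables for the i.i.d.\ hypothesis. Our results concern convex alternatives and errors below $1/2$, and both the test and the pair depend on $n$, $\alpha$ and $\beta$. The two sides of \eqref{eq_sandwich} can be far apart when the evidence is carried by a handful of rare observations.

\paragraph{Paper outline.} Section~\ref{S_main} sets up the problem for independent observations and states the main result, Theorem~\ref{T_main}. Section~\ref{S_quantiles} proves a two-sided bound on the quantiles of bounded sums, and Section~\ref{S_proof} deduces the main result from it. Section~\ref{S_iid} treats i.i.d.\ samples and derives \eqref{eq_sandwich} and \eqref{eq_product_test}. Section~\ref{S_affine} concerns estimation. Section~\ref{S_sharp} shows that the contamination and the regularity assumption are both needed, and Section~\ref{S_summary} lists open problems. The standard results that we use are stated in Appendix~\ref{S_app}.

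\paragraph{Notation.} We write $\Mcal_1$ for the probability measures on $\Xcal$ and $H(R\mid P)$ for relative entropy. For a finite signed measure $\nu$ we put $\|\nu\|=\frac12|\nu|(\Xcal)$, so that $\|P-Q\|=\sup_A|P(A)-Q(A)|$. Elements of $\Mcal_1^n$ are written $\bm P=(P_1,\ldots,P_n)$, and
\[
H(\bm R\mid\bm P)=\sum_{i=1}^nH(R_i\mid P_i),\qquad\|\bm P-\bm Q\|=\sum_{i=1}^n\|P_i-Q_i\|.
\]
We also use $\bm P$ for the law of independent observations $X_i\sim P_i$. The standard normal distribution function is $\Nor$, so that $\Nor(-z_\alpha)=\alpha$. All functions are measurable.

\section{Convex hypotheses and their margin}\label{S_main}

\begin{definition}
A \emph{convex hypothesis} is a nonempty convex set $\Pf\subset\Mcal_1^n$. Two convex hypotheses $\Pf,\Qf$ are \emph{regular} if at least one of the following holds:
\begin{enumerate}
\item[(D)] one $\sigma$-finite measure dominates all components of all elements of $\Pf\cup\Qf$;
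\item[(C)] $\Xcal$ is a Polish space with its Borel $\sigma$-algebra, and $\Pf$ and $\Qf$ are weakly compact.
\end{enumerate}
An \emph{$(\alpha,\beta)$-test} for $\Pf$ against $\Qf$ is a function $\varphi\colon\Xcal^n\to[0,1]$ with $\int\varphi\,d\bm P\le\alpha$ for all $\bm P\in\Pf$ and $\int(1-\varphi)\,d\bm Q\le\beta$ for all $\bm Q\in\Qf$.
\end{definition}

Convexity refers to the vectors of marginals and not to the product measures. Thus the i.i.d.\ hypothesis $\{(P,\ldots,P)\colon P\in\Pcal\}$ is convex whenever $\Pcal$ is. Other examples are linear inequalities between the means of several samples, and binary regression with the vector of success probabilities confined to a convex set.

\begin{definition}
A \emph{$k$-contamination} of $\bm P$ is a vector with components $(1-\varepsilon_i)P_i+\varepsilon_iU_i$, where $U_i\in\Mcal_1$, $\varepsilon_i\in[0,1]$ and $\sum_i\varepsilon_i\le k$. The set of all $k$-contaminations of elements of $\Pf$ is $\Pf^k$. For $r>0$, let
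\[
\Pf(r)=\{\bm R\in\Mcal_1^n\colon H(\bm R\mid\bm P)\le r\text{ for some }\bm P\in\Pf\}.
\]
The \emph{margin} between $\Pf$ and $\Qf$ at levels $(\alpha,\beta)$ is
\[
\Delta=\inf\left\{\|\bm R-\bm R'\|\colon\bm R\in\Pf(z_\alpha^2/2),\ \bm R'\in\Qf(z_\beta^2/2)\right\}.
\]
\end{definition}

Under a $k$-contamination the expected number of outliers in the whole sample is at most $k$. Joint convexity of relative entropy shows that $\Pf(r)$ is convex, so $\Delta$ is the value of a convex program.

\begin{theorem}\label{T_main}
Let $\Pf,\Qf$ be regular convex hypotheses and let $\alpha,\beta\in(0,1/2)$.
\begin{enumerate}
\item\label{T_main_1} If $\Delta>4$, there are $\xi_1,\ldots,\xi_n\colon\Xcal\to[0,1]$ and $c\in\R$ such that rejecting when $\sum_i\xi_i(X_i)>c$ is an $(\alpha,\beta)$-test for $\Pf$ against $\Qf$.
\item\label{T_main_2} If $k>\Delta+4$, there are $\bm P'\in\Pf^k$ and $\bm Q'\in\Qf^k$ such that there is no $(\alpha,\beta)$-test for $\{\bm P'\}$ against $\{\bm Q'\}$.
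\item\label{T_main_3} In particular, if every single pair in $\Pf^9\times\Qf^9$ admits an $(\alpha,\beta)$-test, then there is an $(\alpha,\beta)$-test for $\Pf$ against $\Qf$.
\end{enumerate}
\end{theorem}

The proof has three steps. We first show that every quantile of a sum of independent $[0,1]$-valued variables, above the median, is within $2$ of the largest mean of the sum over a relative entropy neighborhood. A hyperplane separating $\Pf(z_\alpha^2/2)$ from $\Qf(z_\beta^2/2)$ then gives the test in \ref{T_main_1}. For \ref{T_main_2} we use the contamination to censor the likelihood ratios, which makes the optimal test a bounded sum. The contamination also moves the two means by $k$ relative to each other, and this pays for the margin and for the two errors of size $2$.

\begin{remark}
Regularity is used only in the separation step. For a hypothesis generated by constraints, a reference measure can be imposed by adding constraints; see \citet[Remark~2.4]{LRR25}. Condition (C) needs no reference measure. It covers simple hypotheses, mean constraints on a compact interval, and the class of real distributions with mean zero and variance at most $\sigma^2$.
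\end{remark}

\section{Quantiles of bounded sums}\label{S_quantiles}

Fix $\bm P\in\Mcal_1^n$ and functions $\xi_1,\ldots,\xi_n$, each taking values in some interval of length $L>0$. Put $S=\sum_i\xi_i(X_i)$.

\begin{theorem}\label{T_quantile}
Let $z>0$ and
\[
m=\sup\left\{\sum_{i=1}^n\int\xi_i\,dR_i\colon H(\bm R\mid\bm P)\le\frac{z^2}2\right\}.
\]
Then $\bm P(S\ge c)<\Nor(-z)$ for all $c>m+2L$, and $\bm P(S>c)>\Nor(-z)$ for all $c<m-2L$.
\end{theorem}

After shifting and scaling we may assume that $L=1$ and that $Y_i=\xi_i(X_i)$ takes values in $[0,1]$. Let $\psi_i(\lambda)=\log\E[e^{\lambda Y_i}]$ and $\psi=\sum_i\psi_i$. Let $\bm P_\lambda$ be the product measure with density $e^{\lambda S-\psi(\lambda)}$ with respect to $\bm P$, and let $s_-$ and $s_+$ be the essential infimum and supremum of $S$. For $x\in(s_-,s_+)$ there is a unique $\lambda_x$ with $\psi'(\lambda_x)=x$, and we set
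\[
I(x)=\lambda_xx-\psi(\lambda_x)=H(\bm P_{\lambda_x}\mid\bm P),\qquad\rho(x)=\sgn(\lambda_x)\sqrt{2I(x)}.
\]

For the binomial distribution, the next lemma holds with $1$ in place of $2$ by a theorem of \citet{ZS13}; related inequalities are due to \citet{AD84} and \citet{Harremoes16}. We borrow from Zubkov and Serov the idea of comparing derivatives with respect to the parameter. For refinements of Chernoff bounds for general bounded summands, see \citet{Talagrand95}.

\begin{lemma}\label{L_tail}
For every $x\in(s_-,s_+)$,
\[
\bm P(S\ge x+2)\le\Nor(-\rho(x))\le\bm P(S>x-2).
\]
\end{lemma}

\begin{proof}
The second inequality is the first one applied to the variables $1-Y_i$ at the point $n-x$. To prove the first, put $c=x+2$ and define
\[
f(\lambda)=\psi(\lambda)-\lambda x+I(x),\qquad w(\lambda)=\sgn(\lambda-\lambda_x)\sqrt{2f(\lambda)},
\]
\[
F(\lambda)=\bm P_\lambda(S\ge c),\qquad G(\lambda)=\Nor(w(\lambda)).
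\]
We must show that $F(0)\le G(0)$. The function $f$ is real analytic with $f''>0$ and $f(\lambda_x)=f'(\lambda_x)=0$, and it tends to infinity at both ends of the line because $s_-<x<s_+$. Hence $w$ is smooth with $w'>0$, and $G$ increases from $0$ to $1$. We claim that $F'/G'$ is nondecreasing.

We start with $F'$. Let $Y_i'$ be an independent copy of $Y_i$, and let $A_i$ be the event $\{S-Y_i+Y_i'<c\le S\}$. The derivative $F'(\lambda)$ is the covariance of $S$ and $\bm1_{\{S\ge c\}}$ under $\bm P_\lambda$. If $Y_i'$ is tilted in the same way as $Y_i$, exchanging the two shows that the contribution of $Y_i$ to this covariance is $\E_\lambda[(Y_i-Y_i')\bm1_{A_i}]$. Undoing the tilt, we get
\begin{equation}\label{eq_F}
e^{\psi(\lambda)-(c-1)\lambda}F'(\lambda)=\sum_{i=1}^ne^{\lambda-\psi_i(\lambda)}\,\E\left[(Y_i-Y_i')\bm1_{A_i}\,e^{\lambda(S+Y_i'-c)}\right].
\end{equation}
On $A_i$ we have $Y_i>Y_i'$ and $S+Y_i'\ge c$. Since also $\psi_i'\le1$, the right-hand side of \eqref{eq_F} is nonnegative and nondecreasing in $\lambda$.

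Next, $G'=(2\pi)^{-1/2}e^{-f}w'$, so that
\begin{equation}\label{eq_G}
e^{\psi(\lambda)-(c-1)\lambda}G'(\lambda)=(2\pi)^{-1/2}e^{-I(x)}\,e^{-\lambda}w'(\lambda).
\end{equation}
The third central moment of a $[0,1]$-valued variable is bounded in absolute value by its variance, and therefore $|f'''|\le f''$. The function $D=2ff''-(f')^2$ vanishes at $\lambda_x$ and has derivative $2ff'''$. As $0\le f\le f(\lambda)$ between $\lambda_x$ and $\lambda$, integration gives $|D(\lambda)|\le2f(\lambda)|f'(\lambda)|$. For $\lambda\ne\lambda_x$ we have $w'=|f'|/\sqrt{2f}$, and thus
\[
\frac{w''}{w'}=\frac{D}{2ff'}\le1.
\]
It follows that \eqref{eq_G} is positive and nonincreasing. Dividing \eqref{eq_F} by \eqref{eq_G} proves the claim.

By the claim, $F-G$ is first nonincreasing and then nondecreasing, where either phase may be absent. It tends to $0$ as $\lambda\to-\infty$, because $c>s_-$. Its limit as $\lambda\to\infty$ is nonpositive, because $F\le1$ and $G\to1$. Hence $F\le G$ everywhere.
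\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_quantile}]
Note that $\E[S]\le m\le s_+$. Let $c>m+2$ and $x=c-2$. If $x\ge s_+$, then $\bm P(S\ge c)=0$. Otherwise $x\in(\E[S],s_+)$, so $\lambda_x>0$. Under $\bm P_{\lambda_x}$ the sum has mean $x>m$, which forces $I(x)>z^2/2$. Thus $\rho(x)>z$, and Lemma~\ref{L_tail} gives the first assertion.

Now let $c<m-2$ and $x=c+2$. If $x\le s_-$, then $\bm P(S>c)=1$. Otherwise $x\in(s_-,s_+)$, and by Lemma~\ref{L_tail} it is enough to check that $\rho(x)<z$. This is clear if $\lambda_x\le0$. If $\lambda_x>0$, choose $\bm R$ with $H(\bm R\mid\bm P)\le z^2/2$ under which $S$ has mean $x'>x$. The variational formula \eqref{eq_gibbs} gives $z^2/2\ge\lambda_xx'-\psi(\lambda_x)>I(x)$, as required.
\end{proof}

\section{Separation and censoring}\label{S_proof}

We need three lemmas to prove Theorem~\ref{T_main}. The first produces the test statistic.

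\begin{lemma}\label{L_separation}
Let $\Pf,\Qf$ be regular convex hypotheses and $r,r'>0$. If the distance between $\Pf(r)$ and $\Qf(r')$ exceeds $\delta\ge0$, there are $\xi_1,\ldots,\xi_n\colon\Xcal\to[0,1]$ such that
\[
\inf_{\bm R'\in\Qf(r')}\sum_{i=1}^n\int\xi_i\,dR_i'-\sup_{\bm R\in\Pf(r)}\sum_{i=1}^n\int\xi_i\,dR_i>\delta.
\]
\end{lemma}

\begin{proof}
Assume (D), with dominating measure $\mu$. The differences $\bm R'-\bm R$ form a convex subset of $L^1(\mu)^n$ that misses an open ball of radius $\delta'>\delta$ about the origin. By the Hahn--Banach theorem, some functional of dual norm one is at least $\delta'$ on this set. Such a functional is given by functions $\zeta_i$ with $|\zeta_i|\le1/2$, and we take $\xi_i=\zeta_i+1/2$.

Assume instead (C). Applying \eqref{eq_gibbs} to $t\bm1_A$ gives $tR(A)\le H(R\mid P)+\log(1+e^tP(A))$ for all $t>0$, so the tightness of $\Pf$ carries over to $\Pf(r)$. The latter set is also closed, because $\Pf$ is compact and relative entropy is jointly lower semicontinuous. Thus $\Pf(r)$ and $\Qf(r')$ are compact and convex. The distance $\|\bm R'-\bm R\|$ is the supremum of $\sum_i\int\xi_i\,d(R_i'-R_i)$ over continuous functions $\xi_i\colon\Xcal\to[0,1]$. The minimax theorem lets us exchange this supremum with the infimum over $(\bm R,\bm R')$.
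\end{proof}

The second lemma is the censoring construction of \citet{Huber65}, arranged so that all $n$ log-likelihood ratios are censored to intervals of the same length.

\begin{lemma}\label{L_censor}
Let $\bm P,\bm Q\in\Mcal_1^n$ and $k>0$. There are $k$-contaminations
\[
P_i'=(1-\varepsilon_i)P_i+\varepsilon_iU_i,\qquad Q_i'=(1-\varepsilon_i)Q_i+\varepsilon_iV_i
\]
such that either $\bm P'=\bm Q'$, or the following holds: $\sum_i\varepsilon_i=k$, and there are $t>0$, $a_i>0$ and $\xi_i\colon\Xcal\to[0,1]$ with
\[
\frac{dQ_i'}{dP_i'}=a_ie^{t\xi_i},\qquad\varepsilon_i\int\xi_i\,dU_i=\varepsilon_i,\qquad\varepsilon_i\int\xi_i\,dV_i=0.
\]
If $(P_i,Q_i)$ does not depend on $i$, then neither does $(\varepsilon_i,P_i',Q_i')$.
\end{lemma}

\begin{proof}
Fix $i$ and drop it from the notation. Let $p,q$ be the densities of $P,Q$ with respect to $\mu=P+Q$. For $t\ge0$ and $v\in[0,1]$ put $a=e^{-vt}$, $b=e^{(1-v)t}$, and
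\[
A(t,v)=\int(q/b-p)^+d\mu,\qquad B(t,v)=\int(ap-q)^+d\mu.
\]
These functions are jointly continuous. In the variable $v$, the first is nondecreasing and the second is nonincreasing, and $A(t,1)=B(t,0)=\|P-Q\|$. They therefore agree at some $v$, which we fix for each $t$. Their common value is $\eta(t)=\max_v\min\{A(t,v),B(t,v)\}$, which is continuous in $t$. Since $A\le1/b$ and $B\le a$, we have $\eta(t)^2\le e^{-t}$.

Define probability densities
\[
p'=\frac{\max\{p,q/b\}}{1+\eta(t)},\qquad q'=\frac{\max\{q,ap\}}{1+\eta(t)}.
\]
They are contaminations of $p$ and $q$ with weight $\varepsilon(t)=\eta(t)/(1+\eta(t))$. The added masses are carried by $\{q>bp\}$ and $\{q<ap\}$, respectively. The ratio $q'/p'$ is $q/p$ clipped to $[a,b]$. For $t=0$ it equals one. For $t>0$ it equals $ae^{t\xi}$ for a function $\xi$ with values in $[0,1]$, which is $1$ on $\{q>bp\}$ and $0$ on $\{q<ap\}$.

We use the same $t$ for all $i$. If $\sum_i\varepsilon_i(0)\le k$, we take $t=0$ and obtain $\bm P'=\bm Q'$. Otherwise, since $\sum_i\varepsilon_i(t)$ is continuous and vanishes at infinity, it equals $k$ for some $t>0$.
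\end{proof}

\begin{lemma}\label{L_hard}
Let $\alpha,\beta\in(0,1/2)$, and suppose that
\[
H(\bm R\mid\bm P)\le\frac{z_\alpha^2}2,\qquad H(\bm R'\mid\bm Q)\le\frac{z_\beta^2}2,\qquad\|\bm R-\bm R'\|<k-4.
\]
Then the pair $\bm P',\bm Q'$ of Lemma~\ref{L_censor} admits no $(\alpha,\beta)$-test.
\end{lemma}

\begin{proof}
If $\bm P'=\bm Q'$, this follows from $\alpha+\beta<1$. Otherwise put $S=\sum_i\xi_i(X_i)$, and contaminate $\bm R$ and $\bm R'$ in the same way as $\bm P$ and $\bm Q$:
\[
\widetilde R_i=(1-\varepsilon_i)R_i+\varepsilon_iU_i,\qquad\widetilde R_i'=(1-\varepsilon_i)R_i'+\varepsilon_iV_i.
\]
By joint convexity, $H(\widetilde{\bm R}\mid\bm P')\le z_\alpha^2/2$ and $H(\widetilde{\bm R}'\mid\bm Q')\le z_\beta^2/2$. Let $x$ and $y$ be the means of $S$ under $\widetilde{\bm R}$ and $\widetilde{\bm R}'$. Then
\[
x-y=\sum_{i=1}^n\varepsilon_i+\sum_{i=1}^n(1-\varepsilon_i)\int\xi_i\,d(R_i-R_i')\ge k-\|\bm R-\bm R'\|>4.
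\]
Set $c=(x+y)/2$. The second assertion of Theorem~\ref{T_quantile}, applied to $S$ under $\bm P'$ and to $-S$ under $\bm Q'$, yields
\[
\bm P'(S>c)>\alpha,\qquad\bm Q'(S<c)>\beta.
\]
The likelihood ratio $d\bm Q'/d\bm P'$ is a strictly increasing function of $S$. By the Neyman--Pearson lemma, every test of level $\alpha$ under $\bm P'$ therefore has power at most $\bm Q'(S>c)$, which is less than $1-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_main}]
\ref{T_main_1}: Apply Lemma~\ref{L_separation} with $r=z_\alpha^2/2$, $r'=z_\beta^2/2$ and $\delta=4$. Call the resulting supremum $a$ and infimum $b$, and let $c=(a+b)/2$, so that $a+2<c<b-2$. For $\bm P\in\Pf$, the quantity $m$ of Theorem~\ref{T_quantile} with $z=z_\alpha$ is at most $a$. Hence $\bm P(S\ge c)<\alpha$. The same argument for $-S$ gives $\bm Q(S\le c)<\beta$ for $\bm Q\in\Qf$.

\ref{T_main_2}: By the definition of $\Delta$, the assumptions of Lemma~\ref{L_hard} hold for some $\bm P\in\Pf$, $\bm Q\in\Qf$, $\bm R$ and $\bm R'$.

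\ref{T_main_3}: If $\Delta\le4$, part~\ref{T_main_2} with $k=9$ contradicts the assumption. So $\Delta>4$, and part~\ref{T_main_1} applies.
\end{proof}

\section{Identically distributed observations}\label{S_iid}

Let $\Pcal,\Qcal\subset\Mcal_1$ be regular convex hypotheses for one observation. The margin for $n$ observations now takes the single-letter form
\[
\Delta_n=n\,\inf\left\{\|R-R'\|\colon R\in\Pcal\Big(\frac{z_\alpha^2}{2n}\Big),\ R'\in\Qcal\Big(\frac{z_\beta^2}{2n}\Big)\right\}.
\]

\begin{theorem}\label{T_iid}
Let $n\ge1$ and $\alpha,\beta\in(0,1/2)$.
\begin{enumerate}
\item\label{T_iid_1} If $\Delta_n>4$, there is an e-variable $h$ for $\Pcal$, with $0<\inf h<\sup h<\infty$, for which \eqref{eq_product_test} is an $(\alpha,\beta)$-test. Both error bounds hold for all independent observations whose average law lies in $\Pcal$ or in $\Qcal$, respectively.
\item\label{T_iid_2} If $\Delta_n\le4$, there are $P'\in\Pcal^{9/n}$ and $Q'\in\Qcal^{9/n}$ such that there is no $(\alpha,\beta)$-test between their $n$-fold products.
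\end{enumerate}
Consequently, \eqref{eq_sandwich} holds whenever its right-hand side is less than $1/2$.
\end{theorem}

\begin{proof}
\ref{T_iid_1}: Put $r=z_\alpha^2/(2n)$ and $r'=z_\beta^2/(2n)$. Lemma~\ref{L_separation} for one observation gives $\xi\colon\Xcal\to[0,1]$ such that $a=\sup_{\Pcal(r)}\int\xi\,dR$ and $b=\inf_{\Qcal(r')}\int\xi\,dR'$ satisfy $b-a>4/n$. Rescaling only increases this gap, so we may assume that $\inf\xi=0$ and $\sup\xi=1$. Choose $x$ with $a<x<b-4/n$, and let $S=\sum_i\xi(X_i)$.

Suppose the average of $P_1,\ldots,P_n$ lies in $\Pcal$. If $H(\bm R\mid\bm P)\le nr$, then by joint convexity the average of $R_1,\ldots,R_n$ lies in $\Pcal(r)$, so the mean of $S$ under $\bm R$ is at most $na$. Theorem~\ref{T_quantile} gives $\bm P(S>nx+2)<\alpha$. In the same way, $nx+2<nb-2$ gives $\bm Q(S\le nx+2)<\beta$ whenever the average of $Q_1,\ldots,Q_n$ lies in $\Qcal$.

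It remains to write this test in the form \eqref{eq_product_test}. The set
\[
K=\left\{\Big(\int\xi\,dR,\ t\Big)\in\R^2\colon R\in\Mcal_1,\ t\ge H(R\mid P)\text{ for some }P\in\Pcal\right\}
\]
is convex and misses the open quadrant $\{(y,t)\colon y>a,\ t<r\}$. Hence there are $u,v\ge0$, not both zero, with $u(y-a)\le v(t-r)$ on $K$. Because $K$ contains a point with $t=0$, we have $u>0$. Put $s=u/v$ if $v>0$, and $s=r/(x-a)$ if $v=0$. In both cases $sy-t\le sx-r$ on $K$. By \eqref{eq_gibbs}, this says that $h=\exp(s(\xi-x)+r)$ is an e-variable for $\Pcal$. Since $\sup h/\inf h=e^s$, the event \eqref{eq_product_test} is exactly $\{S>nx+2\}$.

\ref{T_iid_2}: Apply Lemma~\ref{L_hard} with $k=9$ to vectors with identical components. By the last statement of Lemma~\ref{L_censor}, the contaminated vectors also have identical components, and their common weight is at most $9/n$.

Finally, let $\beta$ lie strictly between the right-hand side of \eqref{eq_sandwich} and $1/2$. Then the conclusion of \ref{T_iid_2} fails, so \ref{T_iid_1} applies and $\beta^*\le\beta$.
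\end{proof}

\begin{remark}
The test \eqref{eq_product_test} has level $\alpha$ for \emph{every} e-variable $h$ that is bounded and bounded away from zero. Indeed, \eqref{eq_gibbs} shows that $m\le z_\alpha^2/2$ in Theorem~\ref{T_quantile} when $\xi_i=\log h$. So Theorem~\ref{T_iid} says that these tests form a complete class against convex alternatives, up to contamination $9/n$.

If $\Pcal$ is generated by finitely many constraints $g_1,\ldots,g_d$, then $h\le1+\sum_j\pi_jg_j$ outside a $\Pcal$-negligible set, for some $\pi\in\R_+^d$ \citep[Theorem~3.1]{LRR25}. We may replace $h$ by $\min\{\sup h,\,1+\sum_j\pi_jg_j\}$ outside this set and by $\sup h$ on it, since this only enlarges the rejection region. The search over all tests on $\Xcal^n$ then becomes a search over $d+1$ real parameters.
\end{remark}

When likelihood ratios are bounded, the contamination can be removed from the statement altogether. Recall that the Chernoff information of $P$ and $Q$ is the maximum over $s\in[0,1]$ of $-\log\int(dQ/dP)^s\,dP$.

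\begin{corollary}\label{C_chernoff}
Suppose that all $P\in\Pcal$ and $Q\in\Qcal$ are equivalent, and that for each pair $\log(dQ/dP)$ takes values in an interval of length $L$. Let $C$ be the infimum of the Chernoff information over all pairs, and let $e_n$ be the infimum of those $\alpha$ for which an $(\alpha,\alpha)$-test exists with $n$ observations. If $nC>2L$, then
\[
\Nor\big(-\sqrt{2nC+4L}\big)\le e_n\le\Nor\big(-\sqrt{2nC-2L}\big).
\]
\end{corollary}

\begin{proof}
For the upper bound, let $z>0$ satisfy $z^2/2<nC-L$, and put $r=z^2/(2n)$. Consider a pair $P,Q$ with $\ell=\log(dQ/dP)$, and suppose that $H(R\mid P)\le r$ and $H(R'\mid Q)\le r$. Let $C'\ge C$ be the Chernoff information of the pair, attained at $s$. Then $\int e^{s\ell}dP=\int e^{(s-1)\ell}dQ=e^{-C'}$, and \eqref{eq_gibbs} gives
\[
r\ge C'+s\int\ell\,dR,\qquad r\ge C'-(1-s)\int\ell\,dR'.
\]
Averaging with weights $1-s$ and $s$ yields $r\ge C-\frac L4\|R-R'\|$. Thus $\Delta_n>4$ for $\alpha=\beta=\Nor(-z)$, and Theorem~\ref{T_iid} applies.

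For the lower bound, fix a pair as above and let $dR=e^{s\ell+C'}dP$. The optimality of $s$ gives $\int\ell\,dR=0$, so that $H(R\mid P)=H(R\mid Q)=C'$. Moreover $D=H(Q\mid P)\ge C'$, since relative entropy with respect to $P$ increases along the exponential family. Pick $x\in(2L,nC)$, and let $t=x/(nD)<1$ and $R_t=(1-t)R+tQ$. Then $n\int\ell\,dR_t=x$ and $nH(R_t\mid P)\le nC'+x$. With $z^2/2=nC'+x$, Theorem~\ref{T_quantile} gives $P^n(\sum_i\ell(X_i)>0)>\Nor(-z)$. By symmetry, $Q^n(\sum_i\ell(X_i)<0)>\Nor(-z)$. The Neyman--Pearson lemma now shows that $e_n\ge\Nor(-z)$. Let $x$ decrease to $2L$ and $C'$ to $C$.
\end{proof}

For fixed hypotheses with $C>0$, the corollary shows that $e_n$ has exact order $n^{-1/2}e^{-nC}$. For hypotheses that vary with $n$, with $nC\to c>0$ and $L\to0$, it shows that $e_n=\Nor(-\sqrt{2nC})+O(L)$. One pair of inequalities thus covers both the large deviation regime and the local Gaussian regime.

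\section{Affine functionals}\label{S_affine}

Let $\Scal\subset\Mcal_1$ be convex and dominated by a $\sigma$-finite measure $\mu$, and let $\theta\colon\Scal\to\R$ be affine. Fix $n$ and $\alpha\in(0,1/2)$. We adopt the criterion of \citet{Huber68}, and say that an estimator $T$ has \emph{accuracy} $w$ if
\[
P^n(T>\theta(P)+w)\le\alpha\quad\text{and}\quad P^n(T<\theta(P)-w)\le\alpha\qquad\text{for all }P\in\Scal.
\]
Define $\omega(k)$ as the supremum of $\theta(Q)-\theta(P)$ over those $P,Q\in\Scal$ that have $k/n$-contaminations whose $n$-fold products admit no $(\alpha,\alpha)$-test. Le Cam's two-point bound states that $w\ge\omega(0)/2$. Indeed, if $\theta(Q)-\theta(P)>2w$, then rejecting when $T>\theta(P)+w$ is an $(\alpha,\alpha)$-test. For the same reason, $w\ge\omega(k)/2$ if the guarantee is to persist under contamination $k/n$.

In Gaussian shift models, affine estimators are known to be nearly optimal \citep{Donoho94}. In sampling models, two-point bounds are known to be attainable up to constant factors \citep{DL91,JN09}. The separation argument in the next proof follows the pattern of these works, but it loses no factor.

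\begin{theorem}\label{T_affine}
If $\omega(9)<\infty$, there is a bounded function $\zeta$ such that $\frac1n\sum_i\zeta(X_i)$ has accuracy $\omega(9)/2$.
\end{theorem}

\begin{proof}
Write $\omega=\omega(9)$ and $r=z_\alpha^2/(2n)$. Let $K\subset L^1(\mu)\times\R$ consist of the points $(R'-R,\ \theta(Q)-\theta(P))$ with $P,Q\in\Scal$, $H(R\mid P)\le r$ and $H(R'\mid Q)\le r$. This set is convex and contains the origin. By Lemma~\ref{L_hard} with $k=9$, it misses the open convex set $O=\{(\nu,t)\colon\|\nu\|<5/n,\ t>\omega\}$.

The Hahn--Banach theorem gives a nonzero functional $(\nu,t)\mapsto\kappa t-\int\zeta\,d\nu$, with $\zeta$ bounded, whose supremum over $K$ is at most its infimum over $O$. This forces $\kappa\ge0$, and the infimum is then $\kappa\omega-5L/n$, where $L=2\|\zeta\|_\infty$. Since the origin lies in $K$, we cannot have $\kappa=0$, and we normalize to $\kappa=1$. Thus
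\[
\Big(\int\zeta\,dR-\theta(P)\Big)+\Big(\theta(Q)-\int\zeta\,dR'\Big)\le\omega-\frac{5L}n
\]
for all $P,R,Q,R'$ as above. The two terms vary independently. After adding a constant to $\zeta$, each is therefore at most $\omega/2-5L/(2n)$, and $\zeta$ still takes values in an interval of length $L$. If $L=0$, the estimator is constant and within $\omega/2$ of every $\theta(P)$. If $L>0$, we argue as in the proof of Theorem~\ref{T_iid}. For $\sum_i\zeta(X_i)$ under $P^n$, the quantity $m$ of Theorem~\ref{T_quantile} is at most $n\theta(P)+n\omega/2-5L/2$. This bounds the probability of overshooting by $\alpha$, and the same argument for $-\zeta$ handles undershooting.
\end{proof}

\section{Necessity of the assumptions}\label{S_sharp}

Our first example shows that $9/n$ cannot be replaced in Theorem~\ref{T_iid} by a quantity of smaller order, even for one constraint on a three-point space.

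\begin{example}\label{ex_sharp}
Let $\Xcal=\{0,1,2\}$. For a small $\eta>0$ and $n\ge\eta^{-3}$, take
\[
\Pcal=\left\{P\colon\frac{P(\{1\})}\eta+\frac{P(\{2\})}{\eta^2}\le\frac1n\right\},\qquad Q(\{1\})=Q(\{2\})=\frac1n,
\]
and let $\alpha=0.2\,\eta^2$ and $\beta=3.08\,e^{-2}<1/2$. The numbers $(N_1,N_2)$ of ones and twos are sufficient. Up to a total variation error $O(1/n)$, they are independent Poisson variables. Their means are $(1,1)$ under $Q$, and $(t\eta,u\eta^2)$ with $t+u\le1$ under the null. The outcomes $(0,0)$, $(1,0)$, $(2,0)$, $(0,1)$ have probabilities $e^{-2}$, $e^{-2}$, $e^{-2}/2$, $e^{-2}$ under $Q$, up to $O(\eta^3)$. Under the null, all other outcomes together have probability $O(\eta^3)$.

Suppose a test has level $\alpha$ on $\Pcal$, and write $\varphi_{ij}$ for its rejection probability at $(i,j)$. Taking $t=1$ gives $\varphi_{00}+\varphi_{10}=O(\eta)$ and $\varphi_{20}\le0.4+O(\eta)$. Taking $u=1$ gives $\varphi_{01}\le0.2+O(\eta)$. The type-II error is thus at least $e^{-2}(3.1-O(\eta))$, which exceeds $\beta$ when $\eta$ is small.

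On the other hand, each single pair can be tested with room to spare. Accept at $(0,0)$ and $(1,0)$, and reject outside the four outcomes above. If $t\le0.6$, set $\varphi_{20}=1$ and $\varphi_{01}=0$. If $t>0.6$, so that $u<0.4$, set $\varphi_{20}=0$ and $\varphi_{01}=0.45$. In both cases the errors are at most $0.18\,\eta^2+O(\eta^3)$ and $3.05\,e^{-2}+O(\eta^3)$. Contamination $k/n$ changes a product law by at most $k$ in total variation. Fix a sufficiently small $\eta$ and let $k=0.01\,\eta^2$. Then for all $n\ge\eta^{-3}$, every pair of $k/n$-contaminations admits an $(\alpha,\beta)$-test, while $\Pcal$ against $\{Q\}$ does not.
\end{example}

The second example is a familiar obstruction to minimax duality for undominated hypotheses; see \citet{LRR26} for a general treatment. It shows that regularity cannot simply be dropped.

\begin{example}
Let $\Pcal$ consist of the finitely supported laws on $[0,1]$, and let $Q$ be the uniform law. Each $P\in\Pcal$ is singular to $Q$. Counting the observations in the support of $P$ therefore tests any pair of $9/n$-contaminations with errors that vanish uniformly as $n\to\infty$. However, if $P$ is the empirical measure of $M$ independent uniform points, the average of $P^n$ is within $n^2/M$ of $Q^n$ in total variation. Since $M$ is arbitrary, no test of $\Pcal$ has power against $Q$ exceeding its level.
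\end{example}

\section{Summary and open problems}\label{S_summary}

For regular convex hypotheses and independent observations, the minimax testing problem is governed by a single pair of product measures, up to nine expected outliers. The attainable errors can be read off from a convex program. In the i.i.d.\ case, the required tests are thresholded products of the one-sample e-variables described by \citet{LRR25}.

Several questions remain. The proof allows any constant greater than $8$ in place of $9$, and Example~\ref{ex_sharp} shows that the best constant is positive, but we do not know its value. We also do not know whether \eqref{eq_sandwich} extends to type-II errors above $1/2$. In that range the relevant set of measures under the alternative need only reach outside a neighborhood of the null, so the problem is no longer one of separating two convex sets.

Our arguments use independence in an essential way, through Lemma~\ref{L_tail}. When only the conditional laws are constrained, \citet{Clerico26} shows that predictable products of e-variables form a complete class for finitely many constraints. It would be interesting to determine how far the best such product can fall short of the bound \eqref{eq_sandwich}. Finally, nonconvex alternatives require genuine mixtures, and a comparable theory for them is not provided by the present methods.

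\appendix

\section{Some results from information theory and convex analysis}\label{S_app}

\paragraph{Relative entropy.} The map $(R,P)\mapsto H(R\mid P)$ is jointly convex. For every bounded function $f$ and $P\in\Mcal_1$,
\begin{equation}\label{eq_gibbs}
\log\int e^f\,dP=\max_{R\in\Mcal_1}\left\{\int f\,dR-H(R\mid P)\right\}.
\end{equation}
On a Polish space, $H$ is jointly lower semicontinuous for weak convergence. See \citet[Section~1.4]{DE97}; the first two facts hold on any measurable space.

\paragraph{The Neyman--Pearson lemma.} If $dQ/dP$ is a strictly increasing function of a statistic $S$, then every test $\varphi$ with $\int\varphi\,dP\le P(S>c)$ satisfies $\int\varphi\,dQ\le Q(S>c)$.

\paragraph{Separation and minimax.} If $K$ and $O$ are disjoint nonempty convex subsets of a normed space and $O$ is open, the Hahn--Banach theorem gives a nonzero continuous linear functional whose supremum over $K$ is at most its infimum over $O$. If $A$ and $B$ are convex subsets of topological vector spaces, $A$ is compact, and $F\colon A\times B\to\R$ is affine and continuous in each variable, then $\inf_A\sup_BF=\sup_B\inf_AF$ \citep{Sion58}.

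\end{document}
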